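\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notn}{Notation}

\def\ind{\mathbf{1}}
\newcommand\norm[1]{\left\lVert#1\right\rVert}

\begin{document}

\begin{abstract}
Consider a reversible Markov chain on a discrete metric measure space with homogeneous, doubling volume growth $V_h$. Suppose that its jump kernel at distance $r$ is of order $1/(V_h(r)\phi(r))$, where $\phi$ varies regularly with index $\beta\in(0,2)$. We give a short, elementary proof of the two-sided bounds of Murugan and Saloff-Coste on the $n$-step transition density. The proof stays in discrete time. It uses no Nash inequality, no Davies perturbation, and no Harnack inequality or H\"older estimate.
\end{abstract}

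\title[Long range random walks]{An elementary proof of transition probability estimates for long range random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $(M,d)$ is a countable, uniformly discrete metric space and $\mu$ is a measure on $M$. Write $\mu_x=\mu(\{x\})$, $B(x,r)=\{y:d(x,y)\le r\}$ and $V(x,r)=\mu(B(x,r))$. We suppose that, for some non-decreasing $V_h:[0,\infty)\to(0,\infty)$ and some $C_\mu,C_D,C_h\ge1$,
\begin{equation}\label{e-space}
\begin{gathered}
C_\mu^{-1}\le\mu_x\le C_\mu,\qquad V_h(2r)\le C_DV_h(r),\\
C_h^{-1}V_h(r)\le V(x,r)\le C_hV_h(r)
\end{gathered}
\end{equation}
whenever $x\in M$ and $r>0$.

Let $Pg(x)=\sum_yJ(x,y)g(y)\mu_y$ be a Markov operator with a symmetric kernel: $J(x,y)=J(y,x)\ge0$ and $P\ind=\ind$. The heat kernel $h_n$ is the kernel of $P^n$ with respect to $\mu$. It is symmetric, and $h_0(x,\cdot)=\ind_{\{x\}}/\mu_x$. For $n\ge0$,
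\[
h_{n+1}(x,\cdot)=Ph_n(x,\cdot),\qquad \sum_yh_n(x,y)\mu_y=1,\qquad 0\le h_n\le C_\mu .
\]
Our purpose is to give a simple proof of the following result \cite[Theorem 1.1]{MS1}.

\begin{theorem}[Murugan and Saloff-Coste]\label{t-main}
Assume \eqref{e-space}. Let $\beta\in(0,2)$ and let $\phi:[0,\infty)\to(0,\infty)$ be a continuous function of the form $\phi(r)=((1+r)l(r))^\beta$, with $l$ slowly varying. Suppose that, for some $C_1\ge1$ and all $x,y\in M$,
\begin{equation}\label{e-J}
C_1^{-1}j(d(x,y))\le J(x,y)\le C_1j(d(x,y)),\qquad\text{where } j(r):=\frac1{V_h(r)\phi(r)}.
\end{equation}
Then, uniformly in $n\ge1$ and $x,y\in M$,
\[
h_n(x,y)\asymp\frac1{V_h(n^{1/\beta}l_\#(n^{1/\beta}))}\wedge\frac n{V_h(d(x,y))\phi(d(x,y))},
\]
where $l_\#$ is the de Bruijn conjugate of $l$.
\end{theorem}

Here $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $\phi$, $V_h$ and the constants in the hypotheses, and $a\asymp b$ means $a\lesssim b\lesssim a$.

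Bounds of this form go back to Bass and Levin \cite{BL} on $\mathbb Z^d$, and to Chen and Kumagai \cite{CK1,CK2} in continuous time. The proof in \cite{MS1} starts from a Nash inequality and bounds the continuous time kernel by Meyer's decomposition and Davies' method, as in \cite{BGK}. It then establishes a parabolic Harnack inequality, and it reaches general $\phi$ by changing the metric. Later work covers much more general spaces and jump indices; see \cite{CKW,GHH1,GHH2,Mal,Mur} and, for discrete time, \cite{MS2}. For the upper bound, Kassmann and Weidner \cite{KW} replace Davies' method by Aronson's, which they combine with a De Giorgi iteration for a truncated kernel. In the proofs known to us, the near-diagonal lower bound comes from a Harnack inequality, from H\"older regularity, or from Nash's logarithmic estimate as in \cite{BBCK}.

The proof given here needs none of these results. It has three steps.
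\begin{enumerate}[(A)]
\item Since $h_n(x,\cdot)$ has mass one, the lower bound on $J$ forces its supremum to decrease at a definite rate. This gives the on-diagonal upper bound. The idea is that of the $L^\infty$ decay estimate of A.~C\'ordoba and D.~C\'ordoba \cite{CC} for equations with fractional dissipation.

\item We write $h_n(x,y)$ as a telescoping sum of fluxes across an annulus separating $x$ from $y$. An energy inequality bounds this sum by values of the heat kernel at a smaller distance, and induction on the distance gives the full upper bound. Weighted energy inequalities go back to Aronson \cite{Aro}, and ours is a variant of the discrete time computation of Coulhon, Grigor'yan and Zucca \cite{CGZ}. As in \cite{BGK}, long jumps are estimated by the supremum of $J$.

\item We subtract from $P$ a rank one operator that jumps from a ball around $x$ to a ball around $y$. Duhamel's formula then gives the lower bound for all $x,y$ at once. This is the classical splitting of a kernel under a Doeblin minorization; see Nummelin \cite{Num}. For distant $x$ and $y$ it amounts to the one-jump argument of \cite[Section 5]{MS1}. The point here is that the balls may overlap, so that the near-diagonal bound needs no separate proof.
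\end{enumerate}
We have not found the flux argument in (B), or the use of (C) near the diagonal, in earlier work on these estimates. The only results we quote are two textbook facts on regular variation.

Sections \ref{s-on}, \ref{s-off} and \ref{s-low} carry out (A), (B) and (C). In these sections we assume \eqref{e-space} and \eqref{e-J}, but of $\phi:[0,\infty)\to(0,\infty)$ we require only the following. It is non-decreasing, and there are exponents $0<\beta_1\le\beta_2<2$ and numbers $r_n\ge1$ with
\begin{equation}\label{e-scale}
\Big(\frac Rr\Big)^{\beta_1}\lesssim\frac{\phi(R)}{\phi(r)}\lesssim\Big(\frac Rr\Big)^{\beta_2}\quad(1\le r\le R),
\qquad \phi(r_n)\asymp n\quad(n\ge1).
\end{equation}
Under these assumptions we show that
\begin{equation}\label{e-goal}
h_n(x,y)\asymp n\,j(r_n\vee d(x,y)).
\end{equation}
Section \ref{s-rv} deduces Theorem \ref{t-main} from \eqref{e-goal}.

We record some immediate consequences of \eqref{e-scale}. As $\phi\asymp1$ on $[0,1]$, the upper bound on $\phi(R)/\phi(r)$ holds for all $0<r\le R$. Thus $j$ is non-increasing and $j(r)\lesssim j(2r)$, which we use without comment. Also $r_n\to\infty$ and $nj(r_n)\asymp1/V_h(r_n)$. Finally, the lower bound on $\phi(R)/\phi(r)$ shows that
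\begin{equation}\label{e-inv}
\phi(R)\lesssim n\quad\Longrightarrow\quad R\lesssim r_n .
\end{equation}
Norms and inner products are always taken with respect to $\mu$.

\section{On-diagonal upper bound}\label{s-on}

This section uses only the lower bound on $J$. Put $m_n=\sup_{x,y}h_n(x,y)$.

\begin{prop}\label{p-on}
For all $n\ge1$, we have $m_n\lesssim nj(r_n)$.
\end{prop}

\begin{proof}
Let $r>0$, $k\ge0$ and $x,y\in M$. Keeping only the terms with $z\in B(y,r)$ in the non-negative sum below, we get
\[
m_k-h_{k+1}(x,y)=\sum_zJ(y,z)\big(m_k-h_k(x,z)\big)\mu_z
\ge C_1^{-1}j(r)\big(m_kV(y,r)-1\big).
\]
Hence $m_{k+1}\le e^{-c/\phi(r)}m_k+j(r)$, with $c=(C_1C_h)^{-1}$. Applying this for $\lfloor n/2\rfloor\le k<n$ gives
\begin{equation}\label{e-half}
m_n\le e^{-cn/(2\phi(r))}\,m_{\lfloor n/2\rfloor}+nj(r).
\end{equation}
By \eqref{e-inv} and doubling, there is $D$ such that $V_h(r_n)\le DV_h(r_{\lfloor n/2\rfloor})$ for all $n\ge2$. By \eqref{e-scale}, $\phi(\delta r_n)\lesssim\delta^{\beta_1}n$ whenever $1/r_n\le\delta\le1$. So we can fix $\delta\in(0,1)$ such that, with $r=\delta r_n$, the exponential in \eqref{e-half} is at most $1/(2D)$ for all large $n$. Since $nj(\delta r_n)\lesssim1/V_h(r_n)$, the finite numbers $a_n=m_nV_h(r_n)$ satisfy
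\[
a_n\le\tfrac12a_{\lfloor n/2\rfloor}+C
\]
for some constant $C$ and all large $n$. They are therefore bounded.
\end{proof}

\section{Off-diagonal upper bound}\label{s-off}

In this section we obtain the upper bound in \eqref{e-goal}. For $z,w\in M$ and a function $g$, write
\[
\mu_{zw}=J(z,w)\mu_z\mu_w,\qquad \nabla g=g(w)-g(z),\qquad
\Gamma(g)(z)=\sum_w(\nabla g)^2J(z,w)\mu_w .
\]
We begin with two standard computations. The first is the only place where $\beta_2<2$ is needed.

\begin{lemma}\label{l-sum}
For all $z\in M$ and $R\ge1$,
\[
\sum_w\Big(1\wedge\frac{d(z,w)^2}{R^2}\Big)j(d(z,w))\mu_w\lesssim\frac1{\phi(R)}.
\]
In particular, $\Gamma(f)\lesssim1/\phi(R)$ for every $R^{-1}$-Lipschitz function $f:M\to[0,1]$.
\end{lemma}

\begin{proof}
Let $i\in\mathbb Z$. By \eqref{e-space}, the points with $2^iR<d(z,w)\le2^{i+1}R$ contribute $\lesssim(1\wedge4^i)/\phi(2^iR)$. This is $\lesssim2^{-i\beta_1}/\phi(R)$ if $i\ge0$, and $\lesssim2^{i(2-\beta_2)}/\phi(R)$ if $i<0$. Now sum over $i$.
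\end{proof}

Set $\kappa=\inf_zJ(z,z)\mu_z$. By \eqref{e-space} and \eqref{e-J}, $\kappa\ge j(0)/(C_1C_\mu)>0$.

\begin{lemma}[Energy inequality]\label{l-energy}
If $g\in\ell^2(M,\mu)$ and $\eta$ is bounded, then
\[
\norm{\eta Pg}_2^2-\norm{\eta g}_2^2+\frac\kappa2\langle\eta^2,\Gamma(g)\rangle\le\frac2\kappa\langle g^2,\Gamma(\eta)\rangle .
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality, applied to the sum over $w\ne z$, gives $(Pg-g)^2\le(1-\kappa)\Gamma(g)$. Therefore
\[
P(g^2)-(Pg)^2=\Gamma(g)-(Pg-g)^2\ge\kappa\Gamma(g).
\]
Multiply by $\eta^2$ and sum. Using $\mu_{zw}=\mu_{wz}$ and Cauchy--Schwarz again, we find
\begin{align*}
\norm{\eta Pg}_2^2-\norm{\eta g}_2^2&+\kappa\langle\eta^2,\Gamma(g)\rangle
\le\langle\eta^2,P(g^2)-g^2\rangle\\
&=-\frac12\sum_{z,w}\big[(\eta(z)+\eta(w))\nabla g\big]\big[(g(z)+g(w))\nabla\eta\big]\mu_{zw}\\
&\le2\langle\eta^2,\Gamma(g)\rangle^{1/2}\langle g^2,\Gamma(\eta)\rangle^{1/2}.
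\end{align*}
The lemma follows from $2\sqrt{ab}\le\frac\kappa2a+\frac2\kappa b$.
\end{proof}

\begin{notn}
Let $H_n(R)=\sup\{h_n(x,y):d(x,y)>R\}$, with $\sup\emptyset=0$.
\end{notn}

The next inequality is the main step of the proof.

\begin{prop}\label{p-key}
For all $n\ge1$ and $R\ge1$,
\[
H_n(7R)\lesssim S:=nj(R)+\frac1{\phi(R)}\sum_{k=0}^{n-1}H_k(R).
\]
\end{prop}

\begin{proof}
Fix $x,y$ with $d(x,y)>7R$, and set
\[
u_k=h_k(x,\cdot),\quad \tilde u_k=u_k\ind_{B(x,R)^c},\qquad
v_k=h_k(y,\cdot),\quad \tilde v_k=v_k\ind_{B(y,R)^c}.
\]
Since $u_k$ and $v_k$ have mass one,
\begin{equation}\label{e-l2}
\norm{\tilde u_k}_2^2\le H_k(R),\qquad \norm{\tilde v_k}_2^2\le H_k(R).
\end{equation}
Lemma \ref{l-sum} applies to each of the three cutoff functions
\[
\eta=\Big(\frac{d(x,\cdot)}R-2\Big)^+\wedge1,\quad
\zeta=\Big(\frac{d(y,\cdot)}R-2\Big)^+\wedge1,\quad
f=\Big(\frac{d(x,\cdot)}R-3\Big)^+\wedge1 .
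\]
All the sums below converge absolutely, because $u_k,v_k\in\ell^2(M,\mu)$.

\smallskip
\emph{Step 1: the energy away from the poles.} If $\eta(z)>0$, then $d(z,w)>R$ for every $w\in B(x,R)$, so
\[
0\le u_{k+1}(z)-P\tilde u_k(z)=\sum_{w\in B(x,R)}J(z,w)u_k(w)\mu_w\le C_1j(R).
\]
At such points $u_{k+1}^2\le(P\tilde u_k)^2+2C_1j(R)u_{k+1}$, and hence
\[
\norm{\eta u_{k+1}}_2^2\le\norm{\eta P\tilde u_k}_2^2+2C_1j(R).
\]
Now apply Lemma \ref{l-energy} to $g=\tilde u_k$, noting that $\eta\tilde u_k=\eta u_k$. By Lemma \ref{l-sum} and \eqref{e-l2},
\[
\norm{\eta u_{k+1}}_2^2-\norm{\eta u_k}_2^2+\frac\kappa2\langle\eta^2,\Gamma(\tilde u_k)\rangle\lesssim j(R)+\frac{H_k(R)}{\phi(R)} .
\]
Sum over $k<n$ and use $\eta u_0=0$. The same argument applies to $v_k$ and $\zeta$, so
\begin{equation}\label{e-en}
\sum_{k=0}^{n-1}\Big(\langle\eta^2,\Gamma(\tilde u_k)\rangle+\langle\zeta^2,\Gamma(\tilde v_k)\rangle\Big)\lesssim S.
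\end{equation}

\emph{Step 2: the flux.} Let $F_k=\langle fu_k,v_{n-k}\rangle$. As $f(x)=0$ and $f(y)=1$, we have $F_0=0$ and $F_n=h_n(x,y)$. Fix $0\le k<n$ and write $u,\tilde u,v,\tilde v$ for $u_k,\tilde u_k,v_{n-1-k},\tilde v_{n-1-k}$. Then
\[
F_{k+1}-F_k=\langle fPu,v\rangle-\langle fu,Pv\rangle=\sum_{z,w}(\nabla f)\,u(z)v(w)\mu_{zw}.
\]
The function $f$ is constant on $B(x,3R)$ and on $B(y,3R)$. So a non-zero term with $z\in B(x,R)$ or $w\in B(y,R)$ has $d(z,w)>R$, and these terms add up to at most $C_1j(R)\norm u_1\norm v_1=C_1j(R)$. By exchanging $z$ and $w$, the sum of the other terms can be written as
\[
\sum_{z,w}(\nabla f)\,\tilde u(z)\tilde v(w)\mu_{zw}
=\frac12\sum_{z,w}(\nabla f)\big(\tilde u(z)\nabla\tilde v-\tilde v(z)\nabla\tilde u\big)\mu_{zw}.
\]
By $ab\le(a^2+b^2)/2$, this is at most
\[
\frac14\langle\tilde u^2+\tilde v^2,\Gamma(f)\rangle
+\frac14\sum_{z,w:\,\nabla f\ne0}\big((\nabla\tilde u)^2+(\nabla\tilde v)^2\big)\mu_{zw}.
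\]
Observe that $\eta=1$ wherever $f>0$, and that $\zeta=1$ wherever $f<1$. Thus $\nabla f\ne0$ implies both $\eta(z)^2+\eta(w)^2\ge1$ and $\zeta(z)^2+\zeta(w)^2\ge1$. Together with Lemma \ref{l-sum}, this yields
\[
F_{k+1}-F_k\lesssim j(R)+\frac{\norm{\tilde u}_2^2+\norm{\tilde v}_2^2}{\phi(R)}
+\langle\eta^2,\Gamma(\tilde u)\rangle+\langle\zeta^2,\Gamma(\tilde v)\rangle .
\]
Summing over $k<n$ and using \eqref{e-l2} and \eqref{e-en}, we obtain $h_n(x,y)\lesssim S$.
\end{proof}

\begin{theorem}\label{t-up}
For all $n\ge1$ and $x,y\in M$, we have $h_n(x,y)\lesssim nj(r_n\vee d(x,y))$.
\end{theorem}

\begin{proof}
For $R\ge1$ put $L(R)=\sup_{n\ge1}H_n(R)/(nj(R))$. This is at most $C_\mu/j(R)$, hence finite. Since $H_0(R)=0$, Proposition \ref{p-key} gives a constant $C_2$ such that
\[
\frac{H_n(7R)}{nj(7R)}\le C_2\Big(1+\frac n{\phi(R)}L(R)\Big).
\]
If $\phi(R)\ge2C_2n$, the right side is at most $C_2+L(R)/2$. Otherwise $R\lesssim r_n$ by \eqref{e-inv}, and Proposition \ref{p-on} gives $H_n(7R)\le m_n\lesssim nj(7R)$. So there is a constant $C_3$ with
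\[
L(7R)\le\tfrac12L(R)+C_3\qquad\text{for all }R\ge1,
\]
and therefore $\sup_{i\ge0}L(7^i)\le L(1)+2C_3$.

If $d(x,y)>r_n$, choose $i\ge0$ with $7^i<d(x,y)\le7^{i+1}$. Then
\[
h_n(x,y)\le H_n(7^i)\lesssim nj(7^i)\lesssim nj(d(x,y)).
\]
If $d(x,y)\le r_n$, use Proposition \ref{p-on}.
\end{proof}

\section{Lower bound}\label{s-low}

In this section we treat the near-diagonal and off-diagonal ranges together.

\begin{theorem}\label{t-low}
For all $n\ge1$ and $x,y\in M$, we have $h_n(x,y)\gtrsim nj(r_n\vee d(x,y))$.
\end{theorem}

\begin{proof}
By Theorem \ref{t-up} and Lemma \ref{l-sum}, $P^k\ind_{B(z,R)^c}(z)\lesssim k/\phi(R)$ for all $k\ge0$, $z\in M$ and $R\ge1$. By \eqref{e-scale}, there is therefore a constant $\Lambda\ge1$ such that, with $R=\Lambda r_n$,
\begin{equation}\label{e-stay}
P^k\ind_{B(z,R)}(z)\ge\tfrac12\qquad\text{for all }z\in M\text{ and }0\le k\le n.
\end{equation}
Let $A=B(x,R)$, $B=B(y,R)$ and $\varepsilon=c\,j(d(x,y)+2R)$. By \eqref{e-J} and the bound $nj(R)\mu(B)\lesssim n/\phi(R)\lesssim1$, we can choose $c>0$, independent of $n,x,y$, so that
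\[
J\ge\varepsilon\ \text{ on }A\times B,\qquad n\varepsilon\mu(B)\le\tfrac14 .
\]
Let $Q$ be the operator with kernel $J(z,w)-\varepsilon\ind_A(z)\ind_B(w)$ with respect to $\mu$. This kernel is non-negative, $Q\ind\le\ind$, and $(P-Q)g=\varepsilon\langle g,\ind_B\rangle\ind_A$. The identity $P^m-Q^m=\sum_{k<m}Q^k(P-Q)P^{m-1-k}$ and the symmetry of $P$ give
\begin{equation}\label{e-duh}
P^mg(x)=Q^mg(x)+\varepsilon\sum_{k=0}^{m-1}Q^k\ind_A(x)\,\langle g,P^{m-1-k}\ind_B\rangle
\end{equation}
for every bounded $g$.

First take $g=\ind_A$ and $0\le m\le n$. Each term of the sum in \eqref{e-duh} is at most $\mu(B)$, so by \eqref{e-stay}
\[
Q^m\ind_A(x)\ge\tfrac12-n\varepsilon\mu(B)\ge\tfrac14 .
\]
Next take $g=\ind_{\{y\}}/\mu_y$ and $m=n$. Dropping the term $Q^ng(x)\ge0$ and using \eqref{e-stay} at $y$, we get
\[
h_n(x,y)\ge\varepsilon\sum_{k=0}^{n-1}Q^k\ind_A(x)\,P^{n-1-k}\ind_B(y)\ge\frac{n\varepsilon}8 .
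\]
Finally $\varepsilon\gtrsim j(r_n\vee d(x,y))$, because $d(x,y)+2R\le(1+2\Lambda)(r_n\vee d(x,y))$.
\end{proof}

\section{Regularly varying functions}\label{s-rv}

Theorems \ref{t-up} and \ref{t-low} establish \eqref{e-goal}. To check \eqref{e-scale} for the function $\phi$ of Theorem \ref{t-main}, we use the following two facts.
\begin{enumerate}[(a)]
\item (Potter's bounds \cite[Theorem 1.5.6]{BGT}.) If $\phi$ is regularly varying with index $\beta$ and $\beta_1<\beta<\beta_2$, then there is $r_0$ such that
\[
\tfrac12(R/r)^{\beta_1}\le\phi(R)/\phi(r)\le2(R/r)^{\beta_2}\qquad\text{for }r_0\le r\le R.
\]
\item (The de Bruijn conjugate \cite[Theorem 1.5.13]{BGT}.) The function $l_\#$ is slowly varying, and $l_\#(t)\,l(t\,l_\#(t))\to1$ as $t\to\infty$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t-main}]
Choose $0<\beta_1<\beta<\beta_2<2$. Since $\phi$ is continuous and positive, (a) gives the first half of \eqref{e-scale}. Let $s_n=n^{1/\beta}l_\#(n^{1/\beta})$. By (b), $s_n\to\infty$ and $\phi(s_n)\sim(s_nl(s_n))^\beta\sim n$. Hence $r_n=1\vee s_n$ satisfies the second half of \eqref{e-scale}.

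The first half of \eqref{e-scale} also shows that $\max_{[0,r]}\phi\asymp\phi(r)$ for $r\ge0$. Replacing $\phi$ by this non-decreasing function changes only the constants in \eqref{e-J}, \eqref{e-scale} and \eqref{e-goal}. So \eqref{e-goal} holds. As $r_n=s_n$ for all but finitely many $n$, we conclude that
\[
h_n(x,y)\asymp nj(r_n)\wedge nj(d(x,y))\asymp\frac1{V_h(s_n)}\wedge\frac n{V_h(d(x,y))\phi(d(x,y))}.\qedhere
\]
\end{proof}

\end{document}
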